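# Sweeping and Emptying: The exact energy range of the transition state in the Hamiltonian saddle-node bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this article we determine how far in energy the transition state survives in the saddle-node model of García-Garrido, Naik and Wiggins, a cubic well coupled to a harmonic bath mode. First, we prove that every nonzero coupling produces a finite, sharp threshold $E_*$. Above it every trajectory escapes. Between the barrier and $E_*$, a periodic orbit bounds a dividing surface with a global no-return property. Then we show that, throughout the parameter regime of the saddle-node bifurcation, this orbit is the continuation of the Lyapunov orbit and is hyperbolic at every energy below $E_*$. It disappears at $E_*$ in a nondegenerate fold. Neither result assumes weak coupling or small energy. Finally, we find the size of $E_*$ for shallow wells and prove that the nonreactive volume vanishes like $(E_*-E)^{5/4}$.

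## I. Introduction

**Background.** Transition state theory counts reactive trajectories by their flux through a dividing surface (DS). The count is exact when no trajectory comes back to that surface. For two degrees of freedom (DoF), Pollak and Pechukas built the DS from an unstable periodic orbit and gave criteria for exactness [2,3]. This orbit is the simplest normally hyperbolic invariant manifold (NHIM) [4]. Near a rank-1 saddle it is the Lyapunov orbit, and general theory guarantees its properties only slightly above the barrier. At higher energies such orbits can appear or vanish in pairs [5], and transition states can bifurcate in other ways [6].

**Motivation.** García-Garrido, Naik and Wiggins [1] computed the NHIM and its invariant manifolds in a model whose saddle and center collide. They concluded from these computations that a shallower well releases more trajectories. They left a quantitative study for later, and noted that the energy range over which a NHIM persists is unknown in general. Lyu, Naik and Wiggins [7] then measured reaction probabilities and fluxes in this model numerically.

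The rigorous results that we know are local. They hold either in a small neighborhood of the collision [8–10] or just above the barrier energy [11]. The shallow-well scalings below can be anticipated from the truncated normal form of [8,9]. A normal form, however, says nothing about a well of finite depth, or about trajectories that leave its domain.

**Approach in this article.** We show that the periodic orbits along which both coordinates move monotonically trace convex arcs, and that a continuum of these arcs joins the saddle to the center. Each arc is a one-sided barrier for all trajectories of higher energy. Moving the barrier along the continuum gives the threshold and the no-return property. An explicit estimate then shows that hyperbolicity can be lost only once. The general tools are classical: global bifurcation [12], Serrin's sweeping principle [13], test-function bounds [14], and the flow approximation of a map near a saddle-center bifurcation (see, e.g., [15]).

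Section II describes the model and the barriers. Section III states and discusses the results, and Section IV summarizes them. Appendices A–C contain the technical steps.

## II. Hamiltonian Saddle-Node Bifurcation Model

### A. Two degrees-of-freedom Hamiltonian

The Hamiltonian of [1] is
$$H=\tfrac12(p^2+p_x^2)-\sqrt\mu\,q^2+\tfrac\alpha3q^3+\tfrac{\omega^2}2x^2+\tfrac\varepsilon2(x-q)^2 .$$
Put $\Omega^2=\omega^2+\varepsilon$ and $q_e=(2\sqrt\mu-\varepsilon\omega^2/\Omega^2)/\alpha$. We assume $\varepsilon>0$ and $q_e>0$. The saddle is at the origin, the center is at $q=q_e$, and the well depth is $\Delta=\alpha q_e^3/6$. Define
$$c=\frac{\varepsilon}{\Omega^2}\in(0,1),\quad a=\frac{\alpha q_e}{2\Omega^2},\quad z=\frac{\alpha q}{\Omega^2}-a,\quad y=\frac{\alpha x}{\Omega^2}-ca,\quad E=\frac{\alpha^2H}{\Omega^6},$$
and measure time in units of $1/\Omega$. Then $E=\frac12(\dot z^2+\dot y^2)+V$ with
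$$V=\tfrac13z^3-a^2z-\tfrac23a^3+\tfrac12(y-cz)^2 ,$$
and the equations of motion are
$$\ddot y=cz-y,\qquad \ddot z+c\,\ddot y=a^2-z^2. \tag{1}$$
The saddle has $z=-a$ and $E=0$. The center has $z=a$ and $E<0$.

The equilibria collide at a finite coupling $\varepsilon_c$ exactly when $\omega^2>2\sqrt\mu$. Since $2a=(1-c)(2\sqrt\mu/\omega^2-c)$, this whole regime, for all $0<\varepsilon<\varepsilon_c$, satisfies
$$2a\le(1-c)^2. \tag{SN}$$

**Lemma 1.** *There is a constant $C$, locally uniform in $a\ge0$ and $c>0$, such that every solution defined on $[-4\pi,4\pi]$ has position and velocity at most $C$ at $t=0$. A solution either exists and is bounded for all $t\ge0$, or it **escapes**: $z\to-\infty$ in finite time.*

The proof is in Appendix A. Thus the set $\mathcal K_E$ of points of energy $E$ whose trajectories exist for all time is compact.

For $E>0$, the Liouville volume $\operatorname{vol}\mathcal K_E$ is also the volume of the nonreactive set, the points that never escape forward in time. Indeed, the images of that set at times $t\ge4\pi$ are bounded, have equal volume, and decrease to $\mathcal K_E$.

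### B. Monotone periodic orbits

Write $u=-\dot z$ and $v=\dot y$. A **chord** is a solution that is at rest at $t=0$ and $t=T$ and has $u,v>0$ in between. By reversibility it is periodic with period $2T$. We use the same word for its arc in the $(z,y)$ plane. We write $\langle\cdot\rangle$ for the time average and $\|\cdot\|$ for the supremum norm. From (1),
$$\ddot u=-(c^2+2z)u-cv,\qquad \ddot v=-v-cu,\qquad \langle z^2\rangle=a^2. \tag{2}$$

Any nonzero solution $u,v\ge0$ of (2) that vanishes at both ends is positive inside and has simple zeros at the ends. For $v$ this follows from concavity. At a double zero of $u$, variation of constants would make $u$ negative nearby.

Testing the equation for $v$ against $\sin\nu t$, where $\nu=\pi/T$, gives
$$(\nu^2-1)\int_0^Tv\sin\nu t\,dt=c\int_0^Tu\sin\nu t\,dt, \tag{3}$$
so $T<\pi$.

The slope $h=u/v=\tan\vartheta$ is positive, analytic, and even about both ends. It satisfies
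$$(v^2\dot h)^{\cdot}=v^2hG,\qquad G=\frac{(h-c)(1+ch)}h-2z. \tag{4}$$
The chord is a graph over $y$ with second derivative $g=-\dot h/v$ and curvature $k=g\cos^3\vartheta$.

**Lemma 2.** *Every chord has $g>0$ on $(0,T)$ and $G(0)\le0\le G(T)$.*

*Proof.* The function $W=v^2\dot h$ vanishes at both ends. Suppose it has a nonnegative interior maximum. There $G=0$ and $\dot G=2u+c(1+h^{-2})\dot h>0$. Hence $\ddot W>0$, a contradiction. So $W<0$ on $(0,T)$, and (4) gives the signs at the ends. ∎

We regard each equilibrium as a degenerate chord, with $h$ the positive root of $G=0$ and $\nu^2=1+ch$. Then $h<c$ at the saddle and $h>c$ at the center.

**Lemma 3.** *The chords and the two degenerate chords form a compact set, on which $h$ varies continuously in $C^1$. The two equilibria lie in the same connected component $\mathcal C$.*

This is also proved in Appendix A. Write $E_\gamma$ for the energy of $\gamma$, and define
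$$E_*=\max_{\gamma\in\mathcal C}E_\gamma .$$
Chords near the saddle are Lyapunov orbits, so $0<E_*<\infty$.

### C. Chords as barriers

Prolong $\gamma$ along its two end tangents to a convex graph $z=F(y)$. For an equilibrium, take the line through it with $F'=-h$. Put $d_\gamma=z-F(y)$, and call a crossing of $\gamma$ *outward* if $d_\gamma$ decreases. For the equilibrium at $z=\pm a$, Eq. (1) gives
$$\ddot d_\gamma=-(1-c/h)\,d_\gamma-(z\mp a)^2. \tag{5}$$

**Lemma 4.** *Let $E>0$ and $E\ge E_\gamma$. If a trajectory of energy $E$ has $d_\gamma\ge0$ near $t_0$ and $d_\gamma=0$ at $t_0$, then it is $\gamma$ itself.*

*Proof.* Write $d=d_\gamma$ and $h=-F'$. The function $y(t)$ is analytic and nonconstant, so it meets the two junctions only at isolated times. Elsewhere
$$\ddot d=-V_z-hV_y-F''\dot y^2,\qquad (1+h^2)\dot y^2=2(E-V)+2h\dot y\dot d-\dot d^2 .$$
Hence $\ddot d+\eta_1\dot d+\eta_0d=-R(y)$ with bounded coefficients $\eta_i$, where
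$$R=V_z+hV_y+\frac{2(E-V)F''}{1+h^2}\qquad\text{evaluated on } z=F(y).$$

On the chord, $R$ vanishes when $E=E_\gamma$. So there $R=2(E-E_\gamma)g/(1+h^2)\ge0$. On a prolongation, let $\tau\ne0$ be the increment of $y$ from the endpoint. Then $R=hG\tau+h^2\tau^2$, with $h$ and $G$ taken at that endpoint, and this is positive by Lemma 2.

Since $d(t_0)=\dot d(t_0)=0$, variation of constants gives $d\le0$ near $t_0$. Therefore $d\equiv0$ there, and $R(y(t))=0$ almost everywhere. This forces $E=E_\gamma$ and motion along the chord. ∎

## III. Results and Discussion: Influence of well-depth on reaction dynamics

### A. A sharp threshold for complete escape

The DS of a chord is the sphere of points on its energy surface that lie over its arc.

**Theorem 1.** *Let $a>0$ and $0<c<1$.*

*(a) If $E>E_*$, then $\mathcal K_E$ is empty. Every trajectory of energy $E$ escapes in both time directions.*

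*(b) If $0<E\le E_*$, there is a chord $\gamma_E$ of energy $E$ with $d_{\gamma_E}\ge0$ on $\mathcal K_E$. Any other trajectory of that energy crosses its DS at most once inward and at most once outward. After an outward crossing it never meets the DS again, and it escapes.*

*(c) The orbit $\gamma_E$ is hyperbolic for all but finitely many $E$.*

Parts (a) and (b) follow from a sweeping argument.

**Proposition 5.** *Let $E>0$ and let $\mathcal K\subset\mathcal K_E$ be nonempty, compact and invariant. Assume that $E\ge E_*$ or $\mathcal K=\mathcal K_E$. Then $\mathcal K$ contains a chord $\gamma\in\mathcal C$ with $d_\gamma\ge0$ on $\mathcal K$. A trajectory of energy $E$ that crosses $\gamma$ outward neither meets $\gamma$ again nor converges to $\mathcal K$.*

*Proof.* The function $D(\beta)=\min_{\mathcal K}d_\beta$ is continuous on $\mathcal C$. At a minimizing point $\ddot d_\beta\ge0$. So (5) gives $D\le0$ at the center and $D\ge0$ at the saddle. By Lemma 4, $D>0$ at the saddle.

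Consider
$$\mathcal O=\{\beta\in\mathcal C: E_\beta\le E,\ D(\beta)>0\}.$$
This set is open in $\mathcal C$. If $E\ge E_*$, the first condition is void. If $\mathcal K=\mathcal K_E$, then $E_\beta=E$ implies $D(\beta)\le0$.

Let $\mathcal O_s$ be the component of $\mathcal O$ that contains the saddle. In a continuum, the closure of a component of a proper open subset meets the boundary of that subset [16]. So there is $\gamma\in\overline{\mathcal O_s}$ with $E_\gamma\le E$ and $D(\gamma)=0$. By Lemma 4, $\gamma\subset\mathcal K$.

Now let a trajectory cross $\gamma$ outward at time $t_1$. If it meets $\gamma$ again at $t_2$, let $S$ be its segment over $[t_1,t_2]$. If it converges to $\mathcal K$, let $S$ be the closure of its part with $t\ge t_1$.

For $\beta\in\mathcal O_s$, the function $d_\beta$ is positive on the arc $\gamma$ and on $\mathcal K$. Hence a nonpositive minimum of $d_\beta$ on $S$ must occur at an interior time. By Lemma 4 this minimum cannot be zero, and by (5) it cannot be negative when $\beta$ is the saddle. By connectedness, $\min_Sd_\beta>0$ on all of $\mathcal O_s$. So $\min_Sd_\gamma\ge0$, which contradicts the outward crossing. ∎

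*Proof of Theorem 1(a,b).* For $E>E_*$ no member of $\mathcal C$ has energy $E$, so Proposition 5 shows that $\mathcal K_E$ is empty. By Lemma 1, a trajectory that did not escape would have a nonempty limit set in $\mathcal K_E$.

For $0<E\le E_*$, connectedness of $\mathcal C$ shows that $\mathcal K_E\neq\emptyset$, and Proposition 5 supplies $\gamma_E$. A trajectory of the same energy that is tangent to the chord coincides with it, so all other meetings are crossings. The statement about inward crossings follows by time reversal. ∎

The stability of a chord is governed by
$$P=N+3\dot\vartheta^2,\qquad N=\big(2z+(h-c)^2\big)\cos^2\vartheta ,$$
where $N$ is the second derivative of $V$ normal to the arc. Let $\lambda_1$ be the lowest Neumann eigenvalue of $-\partial_t^2-P$ on $[0,T]$. Appendix B proves the following.

**Lemma 6.** *Let $\gamma$ be a chord.*

*(i) If $\lambda_1>0$, then $\gamma$ is hyperbolic. It continues uniquely and analytically in energy, and it moves inward as the energy grows.*

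*(ii) If $\lambda_1<0$, some trajectory of energy $E_\gamma$ crosses $\gamma$ outward and meets it again.*

*(iii) If $\lambda_1=0$, the nearby chords form an analytic curve $\gamma^A$ with energies $E_\gamma+\delta(A)$, and $\lambda_1(\gamma^A)$ has the sign of $\delta'(A)$.*

*Proof of Theorem 1(c).* By (ii), $\lambda_1(\gamma_E)\ge0$. Near an equilibrium $P$ tends to the nonzero constant $1-c/h$, so the chords with $\lambda_1=0$ form a compact set. By (iii) and analyticity, the energy is locally constant on this set. It therefore takes finitely many values there. ∎

### B. Hyperbolicity up to a single fold

**Theorem 2.** *Assume (SN). Then $\gamma_E$ is unique and is the analytic continuation of the Lyapunov orbit. It is hyperbolic for every $0<E<E_*$, and it moves inward as $E$ grows. At $E_*$ it merges with an elliptic chord in a nondegenerate saddle-center bifurcation, and $\mathcal K_{E_*}$ consists of the single orbit $\gamma_{E_*}$.*

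The main estimate, also proved in Appendix B, is the following.

**Lemma 7.** *Under (SN), a chord with $\lambda_1\ge0$ has $\langle z\rangle\le0$. If $\lambda_1=0$, then $\delta''(0)<0$.*

*Proof of Theorem 2.* Take any chord with $\lambda_1>0$. Continue it downward in energy for as long as $\lambda_1>0$. By Lemma 3 the family has a limit point at the lower end of its energy interval. There are three cases to exclude:

- A chord with $\lambda_1>0$ would allow further continuation.
- A chord with $\lambda_1=0$ has no nearby chords of higher energy, by Lemma 7.
- The center has $\langle z\rangle=a>0$, which Lemma 7 also rules out.

So the limit point is the saddle, and the family is the Lyapunov family. Hence all chords with $\lambda_1>0$ form one branch, defined on an interval $(0,E_f)$.

By Lemmas 6(iii) and 7, a chord with $\lambda_1=0$ is the limit from below of chords with $\lambda_1>0$. It is therefore unique and has energy $E_f$.

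Theorem 1 supplies a chord with $\lambda_1\ge0$ for each $E\in(0,E_*]$ and excludes all chords above $E_*$. Thus $E_f=E_*$. On the other side of the fold $\lambda_1$ is small and negative, so those chords are elliptic [17]. The last assertion is proved in Appendix C, Step 2. ∎

### C. Size of the threshold and the nonreactive volume

**Theorem 3.** *Assume (SN) and put $E_0=a^2(1+c^2)^2/c^2$.*

*(a) We have $E_*>(a/c)^2(1-\frac54a)^2$. Moreover $E_*=E_0(1+O(a))$ as $a\to0$, uniformly in $c$.*

*(b) For fixed $a$ and $c$ there is a constant $C_*>0$ such that*
$$\operatorname{vol}\mathcal K_E\sim C_*(E_*-E)^{5/4}\qquad\text{as } E\uparrow E_* .$$

*(c) As $a\to0$, uniformly for $c$ and $E/E_0$ in compact subsets of $(0,1)$,*
$$\operatorname{vol}\mathcal K_E\sim\frac{48\sqrt2\,\pi}{5}\,a^{5/2}\Big(1-\frac E{E_0}\Big)^{5/4}.$$

The proof is in Appendix C.

In the original variables the threshold is $H_*=\Omega^6E_*/\alpha^2$. Neither $a$ nor $c$ depends on $\alpha$. So at any fixed energy above the barrier, there is a single value of the depth parameter $\alpha$ beyond which every trajectory reacts.

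If instead $\varepsilon\uparrow\varepsilon_c$, then
$$H_*\sim\frac{(\Omega^4+\varepsilon^2)^2}{4\varepsilon^2\Omega^2}\Big(\frac{6\Delta}{\alpha}\Big)^{2/3}.$$
At fixed positive energy, the NHIM is thus destroyed strictly *before* the equilibria collide. This is an effect of the coupling, since for $\varepsilon=0$ the NHIM exists at all positive energies.

For the values $\mu=\varepsilon=0.25$, $\alpha=2$, $\omega=1.25$ used in [1], part (a) gives $H_*>1.9$. The orbit computed there at $H=0.05$ lies well inside the range of Theorem 2.

## IV. Conclusions

We have turned the observation of [1], that a shallower well releases more trajectories, into an exact threshold with a critical exponent. In the whole saddle-node regime, the Lyapunov orbit remains a NHIM with a no-return DS up to precisely the energy at which the last bounded trajectory disappears.

Two questions remain open. For $\omega^2<2\sqrt\mu$ we have not excluded finitely many nonhyperbolic energies below $E_*$. We also do not prove that $\operatorname{vol}\mathcal K_E$ is monotone in the well depth, beyond the asymptotic laws of Theorem 3.

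## Appendix A: The a priori bound and the continuum of chords

**Step 1: Proof of Lemma 1.** On $[-4\pi,4\pi]$ put
$$\psi=\cos^8(t/8),\qquad \chi=\ddot\psi+\psi=\tfrac78\cos^6(t/8).$$
Integration by parts gives $\int\chi\ddot y=\int\ddot\psi(\ddot y+y)=c\int\ddot\psi z$. So by (1),
$$\int\chi(z^2-a^2)=-\int(\ddot\chi+c^2\ddot\psi)z .$$
Since $|\ddot\chi+c^2\ddot\psi|\le C\sqrt\chi$, the Cauchy–Schwarz inequality bounds $z$ in $L^2(-\pi,\pi)$.

On $(-\pi,\pi)$ we therefore have $y=B\cos(t-t_0)$ plus a function bounded in $C^1$. Test the equation $\ddot z=a^2-z^2-c^2z+cy$ against a fixed nonnegative bump function times $\cos(t-t_0)$. Because $c>0$, this bounds $B$. Then $\ddot z$ is bounded in $L^1$, so $z$ and $\dot z$ are bounded.

Now suppose that a solution ends at a finite time. The function $\zeta=z+cy$ has $\ddot\zeta\le a^2$, so it has a limit in $[-\infty,\infty)$. If the limit were finite, the equation $\ddot y+(1+c^2)y=c\zeta$ would keep the solution bounded. Hence $\zeta\to-\infty$. The sets $\{V\le E,\ z\ge-M\}$ are compact, so $z\to-\infty$.

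**Step 2: Compactness.** Chords are uniformly bounded by Lemma 1. Testing both equations in (2) against $\sin\nu t$ and adding gives $\nu\le C$, and (3) gives $\nu>1$.

A nonconstant limit of chords is a chord, by the remark after (2). If the limit is constant, it is an equilibrium. The normalized velocities then converge smoothly to a nonnegative Dirichlet solution of (2) with constant $z$.

The coefficients of $\sin\nu t$ in this solution form a positive eigenvector of $\begin{pmatrix}c^2+2z&c\\c&1\end{pmatrix}$ with eigenvalue $\nu^2$. So $\nu^2$ is the larger eigenvalue $1+ch$, and higher harmonics are absent. The solution is a multiple of $(h,1)\sin\nu t$. This proves the first part of Lemma 3.

**Step 3: Connectedness.** Let $\Psi(\mathbf r,T)$ be the velocity at time $T$ of the solution released from rest at $\mathbf r$. It vanishes identically at the saddle $\mathbf r_s$. The determinant of $\partial_{\mathbf r}\Psi(\mathbf r_s,T)$ changes sign at the Lyapunov half-period $T_s$.

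Let $\mathcal S$ be the closure, in the domain of $\Psi$, of the zeros with $\mathbf r\ne\mathbf r_s$. Rabinowitz's alternative [12] states that the component of $\mathcal S$ through $(\mathbf r_s,T_s)$ is noncompact or contains a point $(\mathbf r_s,T)$ with $T\ne T_s$.

Let $\mathcal Z\subset\mathcal S$ consist of the chords, their time reversals and the two degenerate chords. It is compact by Step 2.

Every point of $\mathcal Z$ other than the center is interior to $\mathcal Z$ in $\mathcal S$. At a chord, this holds because $u$ and $v$ have simple zeros. At the saddle, it holds because the normalized velocities of nearby solutions are $C^1$-close to $\pm(h,1)\sin\nu t$.

Suppose the equilibria lay in different components of $\mathcal Z$. Then some open and closed subset of $\mathcal Z$ would contain the saddle but not the center. That subset would be compact and open in $\mathcal S$, contradicting the alternative. Identifying each chord with its reversal completes the proof of Lemma 3. ∎

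## Appendix B: Dynamics near a chord

**Step 1: Reduction.** Near $t=0$ the coordinates are analytic in $t^2$, with $\dot v(0)\ne0$, and likewise near $t=T$. So the chord is an arc of a regular analytic curve.

Let $s$ be arclength on this curve and $n$ the distance along the normal $(\cos\vartheta,\sin\vartheta)$. The kinetic energy is $\frac12p_n^2+\frac12p_s^2(1-kn)^{-2}$, and
$$V=V_0(s)-2k(E_\gamma-V_0)\,n+\tfrac12Nn^2+\tfrac13\cos^3\vartheta\,n^3 .$$
The linear term expresses the balance of normal forces along $\gamma$. With $\eta=\frac12p_s^2+V_0-E_\gamma$, the excess energy $\delta=E-E_\gamma$ is
$$\delta=\eta(1+2kn)+\tfrac12p_n^2+\tfrac12(N+3k^2p_s^2)n^2+\big(\tfrac13\cos^3\vartheta+2k^3p_s^2\big)n^3+O(n^4).$$

Introduce action-angle variables $(J,t)$ for $\eta$. We take $t$ modulo $2T$, with $p_s=0$ at $t=0,T$, and $J=\eta+O(\eta^2)$. On $\gamma$ we have $k^2p_s^2=\dot\vartheta^2$. Solve for $-J$, drop a function of $\delta$, and use $t$ as time. This gives the analytic periodic Hamiltonian
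$$\mathcal H=\tfrac12(p_n^2+Pn^2)+2\delta kn+\mathcal H_3+O\big(r^4+|\delta|r^2+\delta^2r\big), \tag{6}$$
where $r=|(n,p_n)|$ and
$$\mathcal H_3=\big(\tfrac13\cos^3\vartheta+2k\dot\vartheta^2\big)n^3-kn\,(p_n^2+Pn^2).$$
Nearby chords are the solutions with $p_n(0)=p_n(T)=0$.

**Step 2: Proof of Lemma 6.** The linearization is Hill's equation $\ddot n+Pn=0$, whose lowest periodic eigenvalue is $\lambda_1$. It is hyperbolic if $\lambda_1>0$, and its solutions oscillate if $\lambda_1<0$ [17].

For (i), the implicit function theorem gives the continuation. Its normal velocity $\varphi$ solves $-\ddot\varphi-P\varphi=2k\ge0$ with Neumann conditions, so $\varphi>0$.

For (ii), take a solution that decreases through zero at $t_1\in(0,T)$. Its next zero increases strictly with $t_1$, so we can arrange that it is not a multiple of $T$. The corresponding small solution of (6) with $\delta=0$ crosses the chord outward and meets it again.

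For (iii), let $\phi>0$ be the eigenfunction with $\phi(0)=1$. Since $\int_0^T k\phi\,dt>0$, the condition $p_n(T)=0$ determines $\delta$ analytically in terms of $A=n(0)$. At $\gamma^A$, the normal velocity of this family is a positive Neumann solution of $-\ddot\varphi-P\varphi=2\delta'(A)k$. Testing against the first eigenfunction shows that $\lambda_1$ and $\delta'(A)$ have the same sign. ∎

In case (iii), the solvability condition at order $A^2$ is
$$\delta''(0)\int_0^Tk\phi\,dt=-3\int_0^T\mathcal H_3(\phi,\dot\phi)\,dt .$$
With $\sigma=-\dot\phi/\phi$,
$$\mathcal H_3(\phi,\dot\phi)=\phi^3\cos^3\vartheta\,\Big[\tfrac13-g\,(N+\dot\vartheta^2+\sigma^2)\Big]. \tag{7}$$
The remaining steps assume (SN) and prove Lemma 7 by showing that the bracket is positive.

**Step 3: Amplitude of any chord.** Write $z=m+w$, with $m=\langle z\rangle$ and $w=\sum_{j\ge1}w_j\cos j\nu t$. Then $\varrho^2:=\langle w^2\rangle=a^2-m^2$. Let $f_j$ be the cosine coefficients of $w^2$, so that $\sum_{j\ge1}f_j^2\le2\varrho^2\|w\|^2$. Eliminating $y$ from (1) gives
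$$\Big[j^2\nu^2\Big(1-\frac{c^2}{j^2\nu^2-1}\Big)-2m\Big]w_j=f_j. \tag{8}$$

For $j\ge2$ the bracket is at least $j^2\theta$, where $\theta=1-c^2/3-|m|/2$. By (SN),
$$\varrho+0.26|m|\le1.04\,a\le0.52\,(1-c^2/3),$$
which says $\varrho\le0.52\,\theta$. Since $(\sum_{j\ge2}j^{-4})^{1/2}<0.287$, we obtain $\sum_{j\ge2}|w_j|\le0.212\|w\|$. Also $|w_1|\le\sqrt2\varrho$. Therefore
$$\|w\|\le1.8\,\varrho,\qquad \|z\|^2\le4.24\,a^2. \tag{9}$$
The inequalities $G(0)\le0\le G(T)$ and the monotonicity of $h$ give
$$|h-c|\le2\|z\|\,h(0). \tag{10}$$

**Step 4: If $\lambda_1\ge0$, then $m\le0$.** Use the test function $\psi=\min(1/\cos\vartheta,2)$. It satisfies $\dot\psi^2\le3\dot\vartheta^2\psi^2$.

It also satisfies $N\psi^2\ge2z$. This is clear where $h\le\sqrt3$. Where $h>\sqrt3$, it amounts to $4(h-c)^2\ge2z(h^2-3)$. That holds because $(h-c)^2\ge(h-1)^2\ge\frac23(h^2-3)$, and $z<\frac43$ by (9).

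Hence $0\le\langle\dot\psi^2-P\psi^2\rangle\le-2m$.

**Step 5: The slope, when $m\le0$.** Integrating (1) gives
$$(h-c)v=\int_0^t(z^2-a^2)\,dt'. \tag{11}$$
In particular $(h(0)-c)\,\dot v(0)=z(0)^2-a^2$.

Suppose $h(0)>c$. Then $z(0)>a$, because $z(0)<-a$ would contradict $\langle z^2\rangle=a^2$. By (2) and $T<\pi$ we have $v\le\dot v(0)\sin t$. It follows that
$$z(0)-z(t)\le h(0)\dot v(0)(1-\cos t).$$
Averaging gives $z(0)\le z(0)-m\le h(0)\dot v(0)$. Since $z(0)\le1.8a$ by (9),
$$1-\frac c{h(0)}\le z(0)-\frac{a^2}{z(0)}<\frac54a .$$
So in all cases
$$h\le\bar h:=\frac{c}{1-\frac54a}. \tag{12}$$

**Step 6: The curvature, when $m\le0$.** Equation (4) reads $v\dot g+3\dot vg=-hG$. Differentiating it gives
$$\ddot g+4\frac{\dot v}v\dot g=(4+5ch-c^2-2z)\,g-2h^2 .$$
At a maximum of $g$ the left side is nonpositive. This includes a maximum at an endpoint, where the left side equals $5\ddot g$. There $g\le2h^2/(4-c^2-3.6a+5ch)$, which increases with $h$. Since $\bar h\ge c$,
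$$g\le\bar g:=\frac{2\bar h^2}{4-3.6a}.$$

Differentiating (11) gives $gv^2=(h-c)\dot v+a^2-z^2$. Because $v$ is concave, $-1/(T-t)\le\dot v/v\le1/t$. The integral in (11) also equals $-\int_t^T(z^2-a^2)\,dt'$. Using one form of the integral for each sign of $\dot v$, we get $(h-c)\dot v\le\|z\|^2-a^2$. Thus $gv^2\le\|z\|^2$, and
$$\dot\vartheta^2\le g^2v^2\le4.24\,\bar g\,a^2 . \tag{13}$$

**Step 7: The sign of (7).** The function $\sigma$ satisfies $\dot\sigma=P+\sigma^2$ and vanishes at both ends. At a positive maximum of $\sigma^2$ we have $\sigma^2=-P\le-N$. Writing $z_\pm$ for positive and negative parts, this gives $\sigma^2\le2z(T)_-$.

Also $N\le2z(0)_++(h-c)^2$, and $z(0)_++z(T)_-\le3.6a$ by (9). Put $X=a\bar g$, and note that $a\bar h^2\le2X$. Then (9), (10), (12) and (13) give
$$g\,(N+\dot\vartheta^2+\sigma^2)\le7.2X+17X\,a\bar h^2+4.24X^2\le7.2X+39X^2 .$$

For $0\le a\le\frac12$ we have $(1-1.25a)^2(1-0.9a)\ge(1-1.7a)^2$. With $b=1-c$, condition (SN) therefore yields
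$$X\le\frac14\Big(\frac{b(1-b)}{1-0.85b^2}\Big)^2\le\frac14\Big(\frac4{11}\Big)^2<\frac1{30}.$$
The middle inequality holds because $7.6b^2-11b+4$ has negative discriminant.

Hence $7.2X+39X^2<0.29<\frac13$. So (7) is positive and $\delta''(0)<0$, which proves Lemma 7. ∎

## Appendix C: The trapped set and its volume

**Step 1: Maps close to the identity.** Let $Y$ be the Hamiltonian vector field of
$$\tfrac12b_0\Pi^2-b_1Q+\tfrac13b_2Q^3,\qquad b_i>0 .$$
Its bounded orbits fill a homoclinic loop of area
$$\mathcal A=\tfrac{24\sqrt2}5\,b_0^{-1/2}\,b_1^{5/4}\,b_2^{-3/4}.$$
Consider analytic area-preserving maps of the form $\mathrm{id}+\rho Y+o(\rho)$, uniformly on bounded complex domains. Fix a disc that contains the loop in its interior. *Then the set of points whose full orbits stay in the disc has area tending to $\mathcal A$ as $\rho\to0$.*

For the upper bound, iterates converge to the flow of $Y$. So every limit point of these sets lies on a bounded orbit of $Y$.

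For the lower bound, the period of the closed orbits of $Y$ diverges at the loop. So there are closed orbits with nonzero twist arbitrarily near the loop. Moser's small twist theorem [18] applies to exact area-preserving maps $(\xi,I)\mapsto(\xi+\rho\,\varpi(I),I)+o(\rho)$ with $\varpi'\ne0$. It gives invariant curves near those orbits for small $\rho$, and their interiors are trapped.

**Step 2: The trapped set at $E_*$.** Apply (6) at $\gamma_{E_*}$. The canonical change $n=\phi Q$, $p_n=\dot\phi Q+\Pi/\phi$ turns the quadratic part into $\Pi^2/(2\phi^2)$. Rescale $Q$ by $\rho^2$ and $\Pi$ by $\rho^3$, and put $\delta=-e\rho^4$ with $0\le e\le1$.

The period map from the section $t=T/2$ becomes $\mathrm{id}+\rho Y_e+O(\rho^2)$. Here $Y_e$ is the field of Step 1 with $b_1$ replaced by $eb_1$, and
$$b_0=\int_0^{2T}\phi^{-2}dt,\qquad b_1=2\int_0^{2T}k\phi\,dt,\qquad b_2=3\int_0^{2T}\mathcal H_3(\phi,\dot\phi)\,dt .$$
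All three are positive. Along $Y_0$ the function $Q$ is concave. So every nonzero orbit of $Y_0$ is unbounded and reaches $Q<0$, forward or backward in time.

Suppose that other orbits of $\mathcal K_{E_*}$ accumulate at $\gamma_{E_*}$. Rescale their section points with $\rho=|Q|^{1/2}+|\Pi|^{1/3}$ and $e=0$. For small $\rho$ some iterate has $Q<0$, hence $d_{\gamma_{E_*}}<0$. This contradicts Theorem 1(b).

So $\mathcal K_{E_*}\setminus\gamma_{E_*}$ is compact and invariant. If it were nonempty, Proposition 5 and Lemma 6(ii) would give a second chord of energy $E_*$ with $\lambda_1\ge0$. We showed in Section III B that there is only one. This completes Theorem 2.

**Step 3: Proof of Theorem 3(b).** By Lemma 1 and Step 2, $\mathcal K_E$ shrinks to $\gamma_{E_*}$ as $E\uparrow E_*$. Let $\rho_E$ be the maximum of $|Q|^{1/2}+|\Pi|^{1/3}$ over its section points.

If $\rho_E^4/(E_*-E)$ were unbounded, rescaling by $\rho_E$ would produce a nonzero bounded orbit of $Y_0$. So we may rescale with $\rho=(E_*-E)^{1/4}$ and $e=1$, and all section points then stay in a fixed disc.

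By Step 1 their area is asymptotic to $\rho^5\mathcal A$ in the unscaled variables. The return time tends to $2T$. This proves (b) with $C_*=2T\mathcal A$.

**Step 4: Proof of Theorem 3(a).** On a chord, the virial identity reads
$$\langle u^2+v^2\rangle=\langle z^3\rangle-a^2m+\langle\dot v^2\rangle .$$
Also $\langle\dot v^2\rangle=\langle(1+ch)v^2\rangle$ by (2). Substituting both into the averaged energy gives
$$E_\gamma=\Big\langle u^2\Big(\frac56+\frac{6+ch}{6h^2}\Big)\Big\rangle-\frac23a^2(m+a). \tag{14}$$

The mean $m$ takes every value in $[-a,a]$ on $\mathcal C$. For a chord with $m=0$ we have $\langle u^2\rangle\ge\nu^2a^2\ge a^2$. Then (12) and (14) give $E_\gamma>a^2/\bar h^2$, which is the lower bound.

For small $a$, (9) and (10) give $h=c(1+O(a))$. Then (3) gives $\nu^2=(1+c^2)(1+O(a))$, and (8) gives $\langle u^2\rangle=\nu^2\varrho^2(1+O(a^2))$. Thus
$$E_\gamma=\frac{(1+c^2)^2}{c^2}(a^2-m^2)(1+O(a))+O(a^3).$$
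Maximizing over $\mathcal C$ proves (a).

**Step 5: Proof of Theorem 3(c).** It suffices to take sequences with $a\to0$ along which $c$ converges in $(0,1)$ and $E/E_0\to e\in(0,1)$. Put
$$\kappa=\sqrt{1+c^2},\qquad \ell=\frac{z+cy}\kappa,\qquad \xi=\frac{y-cz}\kappa .$$
Then $z=(\ell-c\xi)/\kappa$, and
$$\kappa\ddot\ell=a^2-z^2,\qquad \ddot\xi+\kappa^2\xi=\frac c\kappa(z^2-a^2).$$

At $a=0$ the function $\ell$ is concave, so the origin is the only bounded orbit. By Lemma 1, $\rho^2:=\max(a,\max_{\mathcal K_E}|z|)$ therefore tends to zero. Energy conservation gives $\xi,\dot\xi=O(a+\rho^3)$ on $\mathcal K_E$. Hence $\ell=O(\rho^2)$ and $\ddot\ell=O(\rho^4)$, and by interpolation $\dot\ell=O(\rho^3)$.

If $\rho^2/a$ were unbounded, the functions $\rho^{-2}\ell(t/\rho)$ along orbits attaining the maximum would accumulate at a nonzero bounded solution of $\kappa^3\ddot L=-L^2$. There is no such solution, so $\rho^2=O(a)$.

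Use the section $\xi=0$, $\dot\xi>0$, with coordinates $Q=\ell/a$ and $\Pi=\dot\ell/a^{3/2}$. The return time tends to $2\pi/\kappa$. Over one return, the mean of $c^2\xi^2/(\kappa^2a^2)$ tends to $e$. The return map is therefore $\mathrm{id}+\sqrt a\,(2\pi/\kappa)Y+o(\sqrt a)$, with
$$b_0=1,\qquad b_1=\frac{1-e}\kappa,\qquad b_2=\kappa^{-3}.$$
Step 1 gives $\mathcal A=\frac{24\sqrt2}5\kappa(1-e)^{5/4}$. Multiplying by the area scale $a^{5/2}$ and by the return time proves (c). ∎
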